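# Near-Optimal Snap, Inner and Outer Rounding of Polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact geometric constructions can be chained at bounded precision only if their results can be rounded safely. For $n$ interior-disjoint triangles in $\mathbb R^3$, the best published snap rounding onto the integer lattice has size $O(n^{13})$. We show that size $O(n^2\log^8N)$ suffices for triangles in $[0,N]^3$, with an error bounded by an absolute constant, and that $\Omega(n^2)$ is necessary. More generally, $n$ non-crossing simplices in $[0,N]^d$ have a snap rounding of size $O(n^{d-1}\log^{2d+2}N)$, and the exponent $d-1$ is optimal. The same upper bound holds for inner and outer roundings $\underline P\subseteq P\subseteq\overline P$ of any polyhedral region with $n$ boundary simplices. A second construction accepts crossing simplices and has polynomial size independent of $N$ in every fixed dimension. In $\mathbb R^3$ it has size $O(n^5)$ and error $2$.

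**Keywords:** geometric rounding, finite precision geometry, snap rounding, polyhedra, anisotropic meshes

## 1 Introduction

Exact computation [19] makes the decisions of a geometric algorithm reliable, but it does not limit the precision of the objects constructed. Every intersection lengthens the coordinates, so a chain of operations must eventually round. Moving each vertex to a nearby lattice point is unsafe, because faces may pass through one another.

In the plane this problem is well understood. In particular, Devillers and Guigue [4] round the result of a Boolean operation both inwards and outwards, which gives an interval arithmetic for polygons. They present this as a first step towards a system that also handles polyhedra. In space, however, the known guarantees require either a lattice that gets finer as the input grows or an output of size $O(n^{13})$.

This paper determines the worst-case size of constant-error rounding of non-crossing simplices in every fixed dimension, up to a factor polynomial in the coordinate length $\log N$. The size is quadratic in three dimensions, and of order $n^{d-1}$ in dimension $d$.

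We first build a lattice triangulation whose simplices are long along the input faces and thin across them. All rounding modes are then read off this triangulation. The main difficulty is that a detail of the input tends to force subdivisions in a whole stack of facets lying behind it, which costs a factor $n$. We avoid this by letting each facet shield what lies behind it.

Section 4 states the results for non-crossing input. Section 5 gives the constructions and Section 6 proves their properties. Section 7 treats set operations. Section 8 gives the second construction, for arbitrary input.

## 2 Related Work

**Planar rounding.** Greene and Yao [9], snap rounding [8, 10, 11] and shortest path rounding [14] replace segments by lattice chains that may touch but do not cross. The modes of [4] add inclusion guarantees, with Hausdorff error below $\sqrt2$.

**Rounding in space.** Milenkovic [13] and Goodrich et al. [8] proposed extensions to higher dimensions, in which rounded edges can cross (see [7]). Fortune [7] rounds a subdivision of $\mathbb R^3$ with $O(n^4)$ vertices, on a lattice of spacing about $1/n$. The closest work is that of Devillers, Lazard and Lenhart [5]. They round $n$ interior-disjoint polygons of constant complexity onto $\mathbb Z^3$ by a continuous motion, with $L_\infty$ Hausdorff error $3/2$ and size $O(n^{13})$. Practical methods without comparable worst-case guarantees appear in [15, 18]. We know of no published non-trivial size bound for such a rounding when $d\ge4$, or for inner and outer rounding of non-convex polyhedra.

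**Borrowed techniques.** Our motion is a variant of the Federer–Fleming deformation [6]. Slowly varying norms and their covers come from Hörmander [12]. Related ideas underlie anisotropic meshing [2] and covers by Macbeath regions [1]. Shielding plays the role that free cuts play in the binary space partitions of Paterson and Yao [16]. Our lower bound uses a grid pattern like that of Chazelle's polyhedron [3]. The sweep in Section 8 is tent pitching [17], with a new order on the moves.

## 3 Notations and preliminaries

The dimension $d\ge3$ is fixed, and $N\ge d$ is an integer. Constants in $O(\cdot)$ and $\lesssim$ depend only on $d$. The length $|v|$, balls and $\operatorname{dist}$ are Euclidean. Errors and the Hausdorff distance $d_H$ are measured in $L_\infty$.

A *lattice complex* is a finite geometric simplicial complex with vertices in $\mathbb Z^d$. Its *size* is its number of simplices. A *region* is a finite union of $d$-simplices. It is a *lattice region* if it is the union of a lattice complex.

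The input $\Sigma$ is a family of $n$ simplices of dimension at most $d-1$ in $[0,N]^d$, with arbitrary real vertices. A *face* of $\Sigma$ is a face of a member, the member itself included. A *sheet* is a member of dimension $d-1$.

The family is *non-crossing* if any two members lie in opposite closed half-spaces of some hyperplane. This holds whenever their relative interiors are disjoint. A non-crossing family has the following property.

**(X)** If a segment contained in a member meets the relative interior of a sheet $\tau$, then its endpoints are not strictly on opposite sides of $\operatorname{aff}\tau$.

Indeed, the separating hyperplane contains a relative interior point of $\tau$, so it equals $\operatorname{aff}\tau$.

An affine function $h$ is *unit* if $|\nabla h|=1$. A sheet is described as
$$\tau=\{g_\tau=0,\ f_1\ge0,\dots,f_d\ge0\},$$
with unit functions and $\nabla f_i\perp\nabla g_\tau$. We call the $f_i$ its *side functions* and put $\pi_\tau=\min_i f_i$. If $\pi_\tau(p)\geq 0$, then $p$ projects orthogonally into $\tau$, at distance $\pi_\tau(p)$ from its relative boundary. Always $\pi_\tau\le\sqrt d\,N$.

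To each member $\sigma$ we attach a set $H_\sigma$ of $O(1)$ unit functions. For each face $\varphi$ of $\sigma$, cut the normal cones of $\varphi$ by the coordinate orthants. For each extreme ray of the resulting cones, take the unit function $h$ with gradient on that ray and $\max_\varphi h=0$. If $\sigma$ is a sheet, add $g_\sigma$ and the side functions.

On each of these cones, both the support function of $\varphi$ and the $L_1$ norm are linear. Hence every unit function $u$ with $\max_\varphi u=0$ can be written
$$u=\sum\lambda_hh,\qquad \lambda_h\ge0,\qquad \sum\lambda_h\le\sum\lambda_h|\nabla h|_1=|\nabla u|_1\le\sqrt d, \tag{1}$$
where $h$ ranges over the functions of $H_\sigma$ with $\max_\varphi h=0$.

## 4 Rounding Modes

### 4.1 Snap Mode

A *snap rounding* of $\Sigma$ with error $r$ consists of a lattice complex $Q$ and a continuous motion $F_t:[0,N]^d\to\mathbb R^d$, $0\le t\le1$, starting at the identity, such that:

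1. $F_t$ is injective for $t<1$;
2. for every face $\varphi$, the set $F_1(\varphi)$ is a subcomplex of $Q$ of dimension at most $\dim\varphi$;
3. $d_H(\varphi,F_t(\varphi))\le r$ for every face $\varphi$ and every $t$.

Thus features may collapse at the last moment, but they never pass through each other. For $r=3/2$ these conditions imply the guarantees of [5]. The proofs of the next three theorems are in Section 6.

**Theorem 1.** *There is a constant $r_d$, depending only on $d$, such that every non-crossing family $\Sigma$ has a snap rounding with error $r_d$ and size $O(n^{d-1}\log^{2d+2}N)$.*

### 4.2 Inner and Outer Modes

**Theorem 2.** *Let $P\subseteq[0,N]^d$ be a region whose boundary is the union of $n$ non-crossing sheets, for instance those of a triangulation of $\partial P$. There are sets $\underline P$ and $\overline P$ such that:*

1. *$\underline P$ and $\overline P$ are lattice regions ($\underline P$ may be empty);*
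2. *$\underline P\subseteq P\subseteq\overline P$;*
3. *$d_H(\overline P,P)\le r_d$, and the complements satisfy $d_H(\underline P^{\,C},P^C)\le r_d$;*
4. *both are unions of lattice complexes of size $O(n^{d-1}\log^{2d+2}N)$.*

The exponent of $n$ is optimal for snap rounding and for outer rounding.

**Theorem 3.** *Fix any error $r$. For all large $n$ and some $N=O_r(n)$:*

1. *some non-crossing family of at most $n$ simplices has only snap roundings of size $\Omega(n^{d-1})$; for $d=3$ it can be taken to consist of interior-disjoint triangles;*
2. *some union of at most $n$ pairwise disjoint boxes has only outer roundings of size $\Omega(n^{d-1})$.*

## 5 Constructions

### 5.1 Adapted Complexes

Let $T$ be a lattice complex that consists of $d$-simplices and their faces and covers $[0,N]^d$. We say that $T$ is *$r$-adapted* to $\Sigma$ if every simplex of $T$ that meets a face $\varphi$ lies within $L_\infty$ distance $r$ of $\varphi$. In this subsection $\Sigma$ may have crossings.

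**Lemma 4.** *If $T$ is $r$-adapted to $\Sigma$, then $\Sigma$ has a snap rounding with error $r$ onto a subcomplex of $T$.*

**Proof:** Let $s$ be a simplex of $T$ of positive dimension, $c$ a point of its relative interior, and $0<\varepsilon<1$. For $y\in\partial s$ and $0\le\mu\le1$, put
$$G_t\big(c+\mu(y-c)\big)=c+\big((1-t)\mu+t\min(1,\mu/\varepsilon)\big)(y-c).$$
On a simplex having $s$ as a proper face, extend this by $G_t(\lambda x+(1-\lambda)z)=\lambda G_t(x)+(1-\lambda)z$, where $x\in s$ and $z$ lies in the opposite face. Elsewhere $G_t$ is the identity.

Each $G_t$ maps every simplex of $T$ onto itself, and it is a homeomorphism for $t<1$. The map $G_1$ expands the core $c+\varepsilon(s-c)$ onto $s$ and sends the rest of $s$ to $\partial s$.

Process the simplices by non-increasing dimension, applying the maps $G_1$ in turn. We maintain an invariant for the current image $A$ of each face $\varphi$. It is compact and semialgebraic, it has dimension at most $\dim\varphi$, and it contains or avoids the relative interior of each processed simplex.

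To process $s$, note that the boundary of $A\cap s$ in $\operatorname{aff}s$ is nowhere dense. So we can choose a core that each of the finitely many sets $A$ contains or avoids. The processed simplices contained in $A$ map onto themselves, and the other points of $A$ move only if they lie in $s$. The invariant therefore persists. At the end, each $A$ is a subcomplex.

Let $F_t$ be the composition of all the maps $G_t$, in the same order and with the same $t$. Properties 1 and 2 hold. Since $F_t$ preserves every simplex of $T$, the image of each face lies within $r$ of that face.

For the reverse distance, fix $\varphi$, $t$ and $\eta>0$. For $y\in\varphi$, choose $z_y$ in the smallest face containing $y$, with $|z_y-F_t(y)|_\infty\le r$. For all $y'\in\varphi$ near $y$, the point $z_y$ lies in the smallest face containing $y'$ and within $r+\eta$ of $F_t(y')$. A partition of unity thus gives a continuous map $\varphi\to\varphi$ that sends each face into itself and stays within $r+\eta$ of $F_t$. Such a map is onto, by Sperner's lemma. Letting $\eta\to0$ proves property 3. □

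**Lemma 5.** *Let $T$ be $r$-adapted to the boundary sheets of $P$. Let $\underline P$ be the union of the $d$-simplices of $T$ contained in $P$, and $\overline P$ the union of those meeting the interior of $P$. Then properties 1–3 of Theorem 2 hold with error $r$.*

**Proof:** Properties 1 and 2 are immediate. A point of $\overline P\setminus\underline P$ lies in a simplex that meets $P$ without being contained in it. That simplex meets $\partial P$, so the point is within $r$ of $\partial P$. □

### 5.2 Meshing a Field of Norms

Consider norms $\|\cdot\|_p$ depending continuously on $p\in\mathbb R^d$, with unit balls $E_p$. They are *slowly varying* if
$$\|q-p\|_p\le1\quad\Longrightarrow\quad\tfrac12\|\cdot\|_p\le\|\cdot\|_q\le2\|\cdot\|_p .$$
Put $\Omega=[-N,2N]^d$.

**Lemma 6.** *There is an integer $M$, depending only on $d$, with the following property. Let $A\geq 1$ be a power of two, and let slowly varying norms satisfy $|v|_\infty/N\le\|v\|_p\le A|v|$. Then $[0,N]^d$ is covered by a complex of $d$-simplices and their faces such that:*

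1. *its vertices lie in $(AM)^{-1}\mathbb Z^d$;*
2. *$\|q-p\|_p\le1$ whenever $p$ and $q$ lie in a common simplex;*
3. *its size is $O\big(\int_\Omega dp/\operatorname{vol}E_p\big)$.*

**Proof:** *Local lattices.* Among the vectors of $E_p$ whose first $k-1$ coordinates vanish, let $w_k$ maximize the $k$-th coordinate. Call this maximum $\mu_k$; it is at least $1/A$. If $v=\sum t_kw_k$, then $|t_1|\le\|v\|_p$. Subtracting $t_1w_1$ and repeating gives $|t_k|\le2^{k-1}\|v\|_p$.

Let $s_k$ be the largest power of two not exceeding $\mu_k$, and put
$$\Gamma_p=s_1\mathbb Z\times\dots\times s_d\mathbb Z\subseteq A^{-1}\mathbb Z^d.$$
In the basis $(w_k)$, the generators $s_ke_k$ form a triangular matrix with diagonal entries in $(\frac12,1]$. Subtracting integer multiples of later generators makes the other entries at most $\frac12$ in absolute value. Hence $\Gamma_p$ has a basis, the *frame at $p$*, in whose coordinates $\|\cdot\|_p$ equals the maximum norm up to constant factors. Moreover, $\|q-p\|_p\le1$ implies $\Gamma_q\subseteq\frac12\Gamma_p$.

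*A cover.* Let $\eta$ be a small constant power of two. In the frame at $p$, let $K_p$ be the cube of half-side $2\eta$ centred at a point of $\eta\Gamma_p$ nearest to $p$. For suitable constants $\eta,\delta>0$,
$$p+5\delta E_p\subseteq K_p\subseteq p+\tfrac1{100}E_p.$$
Choose a maximal family of disjoint sets $p_i+\delta E_{p_i}$ in $\mathbb R^d$, and write $K_i=K_{p_i}$. The family is locally finite. For any $q$, the set $q+\delta E_q$ meets some $p_i+\delta E_{p_i}$. Slow variation then gives $\|q-p_i\|_{p_i}\le5\delta$, so the $K_i$ cover $\mathbb R^d$.

*A triangulation.* Cut $K_i$ by the facet hyperplanes of all the $K_j$ that meet it. Keep the closed $d$-dimensional pieces that are not contained in any $K_j$ with $j<i$. These convex pieces tile $\mathbb R^d$, though not face to face.

For a point $x$, take in each piece containing $x$ the smallest face containing $x$. Let $C(x)$ be the intersection of these faces. Then $x$ lies in the relative interior of $C(x)$.

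At any other point $y$ of that relative interior, these pieces have the same tangent cones as at $x$. They therefore cover a neighbourhood of $y$, no other piece contains $y$, and $C(y)=C(x)$. For $y$ in the relative boundary of $C(x)$, the cell $C(y)$ lies in that boundary.

We can thus triangulate the cells by increasing dimension, coning each triangulated boundary from the average of the cell's vertices. Keep the $d$-simplices that meet $[0,N]^d$, with their faces. Each lies in some $K_i$, which gives property 2.

*Denominators and size.* The cells in $K_i$ are defined by the cubes $K_l$ that meet $K_i$ or meet a cube meeting $K_i$. For these, slow variation gives $\|p_l-p_i\|_{p_i}\le0.15$. Use the frame at $p_i$, with origin at the centre of $K_i$. The vertices of these cubes then have coordinates that are bounded multiples of $\eta/2$.

Only finitely many such configurations exist, and the list depends only on $d$. So $K_i$ contains $O(1)$ simplices, whose vertices lie in $M^{-1}\Gamma_{p_i}$ for a fixed $M$. Finally, if $K_i$ meets $[0,N]^d$, then $p_i+\delta E_{p_i}$ lies in $\Omega$ and contributes at least $(\delta/2)^d$ to the integral. □

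### 5.3 The Shielded Norm

From here to the end of Section 6, $\Sigma$ is non-crossing. Each sheet is considered with both *orientations*, that is, both signs of $g_\tau$. For a member $\sigma$ and an oriented sheet $\tau$, put
$$\kappa_{\sigma,\tau}(p)=\operatorname{dist}\big(p,\ \sigma\cap\{g_\tau\ge0\}\big),$$
which is $+\infty$ if the set is empty. The *scale* of $\sigma$ at $p$ is
$$\rho_\sigma(p)=\max\Big\{1,\ \operatorname{dist}(p,\sigma),\ \max_\tau\min\big(\pi_\tau(p),\ \kappa_{\sigma,\tau}(p),\ N^{g_\tau(p)}\big)\Big\}. \tag{2}$$
We say that $\tau$ *blocks* $\sigma$ at $p$ if $\rho_\sigma(p)>\max(1,\operatorname{dist}(p,\sigma))$ and $\tau$ attains the maximum.

Informally, once $p$ is two units behind a wide sheet, the members on the other side count as being as far away as the rim of that sheet.

The *terms of $\sigma$* at $p$ are the vectors
$$\frac{\nabla h}{\rho_\sigma(p)+|h(p)|},\qquad h\in H_\sigma .$$
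We add $d$ *auxiliary terms* $e_k/N$. The *shielded norm* is $\|v\|_p=\max_b|b\cdot v|$, taken over all terms $b$. It satisfies $|v|_\infty/N\le\|v\|_p\le|v|$.

**Lemma 7.** *If $\tau$ blocks $\sigma$ at $p$, then*

1. *$0<g_\tau(p)=\operatorname{dist}(p,\tau)<\operatorname{dist}(p,\sigma)$;*
2. *$\rho_\tau(p)\le\rho_\sigma(p)$.*

**Proof:** Write $\rho=\rho_\sigma(p)$. From $N^{g_\tau(p)}>1$ and $\pi_\tau(p)>0$ we get $0<g_\tau(p)=\operatorname{dist}(p,\tau)$. Since $\kappa_{\sigma,\tau}(p)\ge\rho$, we have $g_\tau<0$ at all points of $\sigma$ closer to $p$ than $\rho$. These include the nearest point of $\sigma$, which proves 1.

Let $B$ be the closed ball of radius $\rho$ about $p$. By convexity, $g_\tau\le0$ on $\sigma\cap B$. As $\pi_\tau(p)\ge\rho$, every segment from $p$ to $\sigma\cap B$ meets $\tau\cap B$.

Suppose that $\rho_\tau(p)>\rho$. By 1, some $\tau'$ blocks $\tau$. Then $g_{\tau'}$ is positive at $p$ and negative on $\tau\cap B$, hence negative on $\sigma\cap B$. So $\kappa_{\sigma,\tau'}(p)>\rho$. Also $\pi_{\tau'}(p)$ and $N^{g_{\tau'}(p)}$ exceed $\rho$. This contradicts (2). □

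Put $D(p)=\max(1,\min_\sigma\operatorname{dist}(p,\sigma))$. All scales at $p$ are at least $D(p)$. By Lemma 7, a member nearest to $p$ is not blocked, so its scale equals $D(p)$.

A vector is *owned by $\sigma$* at $p$ if it is a linear combination of the terms of $\sigma$ with coefficients $O(1)$.

**Lemma 8.** *Let $u$ be a unit function with $u\le0$ on a face $\varphi$ of $\sigma$. If $\operatorname{dist}(p,\varphi)$, $-u(p)$ and $\rho_\sigma(p)$ are all at most $R$, then $\nabla u/R$ is owned by $\sigma$ at $p$.*

**Proof:** Add a non-negative constant to $u$ so that $\max_\varphi u=0$, and apply (1). Each function involved has $h(p)\le R$, so
$$\sum\lambda_h|h(p)|=2\sum\lambda_h\max(h(p),0)-u(p)\le(2\sqrt d+1)R.$$
The coefficients $\lambda_h(\rho_\sigma(p)+|h(p)|)/R$ are therefore bounded. □

## 6 Proofs of Properties

### 6.1 Slow Variation

**Lemma 9.** *There is a power of two $A=O(\log N)$, depending only on $d$ and $N$, such that the norms $A\|\cdot\|_p$ are slowly varying.*

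**Proof:** We first show that, almost everywhere on any line of direction $v$,
$$|\partial_v\log\rho_\sigma(p)|\lesssim\log N\cdot\|v\|_p. \tag{3}$$
The function $\rho_\sigma$ is locally Lipschitz. On a line, two such functions have the same derivative almost everywhere on the set where they agree. So it suffices to show that at each $p$, the value $\rho=\rho_\sigma(p)$ is taken by a function from a fixed finite list that satisfies (3) at $p$. The case $\rho=1$ is trivial, and four cases remain.

*(a) $\rho=\operatorname{dist}(p,\varphi)$ for a face $\varphi$ of $\sigma$.* The gradient of this distance is $\nabla u$, where $u$ is a unit function with $\max_\varphi u=0$ and $u(p)=\rho$. Apply Lemma 8 with $R=\rho$.

In the other cases, some $\tau$ blocks $\sigma$. Write $g=g_\tau$.

*(b) $\rho=\kappa_{\sigma,\tau}(p)<\pi_\tau(p)$.* Inside the open ball of radius $\pi_\tau(p)$ about $p$, the member $\sigma$ has a point with $g<0$ and a point with $g\ge0$. If $g$ were positive somewhere on $\sigma$, it would be positive at a point of $\sigma$ in this ball, contradicting (X). So $\sigma\cap\{g\ge0\}$ is a face of $\sigma$, and case (a) applies.

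*(c) $\rho=\pi_\tau(p)$.* Then $\rho=f(p)$ for a side function $f$ of $\tau$. Lemma 7 gives $\rho_\tau(p)\le f(p)$, so $|\nabla f\cdot v|\le2f(p)\|v\|_p$.

*(d) $\rho=N^{g(p)}$.* Here $g(p)\le2$, because $\rho\le\pi_\tau(p)\le N^2$. It suffices to prove $|\nabla g\cdot v|\le50\|v\|_p$. If $\pi_\tau(p)<8$, then $\rho_\tau(p)<8$, and the term of $g$ gives this bound.

Otherwise, let $\tau'$ be nearest to $p$ among the sheets with $\pi_{\tau'}(p)\ge8$. Its distance from $p$ is at most $2$. Also $\rho_{\tau'}(p)\le8$, since otherwise it would be blocked by a strictly nearer sheet with $\pi>8$.

Normalize $\|v\|_p=1/10$. Then $|\nabla g_{\tau'}\cdot v|\le1$. Let $p'$ be the orthogonal projection of $p$ onto $\tau'$, and $v'$ the component of $v$ parallel to $\tau'$. We have $|p-p'|\le2$ and $|v-v'|\le1$.

Let $f$ be a side function of $\tau$ or of $\tau'$. The value $f(p)$ is at least $8$ and at least the scale of its sheet. Hence $|\nabla f\cdot v|\le f(p)/5$, and
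$$f(p'\pm v')\ge\tfrac45f(p)-3>0 .$$
So the segment $[p'-v',p'+v']$ lies in $\tau'$ and projects into the relative interior of $\tau$. By (X), $g$ does not change sign on it. Thus $|\nabla g\cdot v'|\le|g(p')|\le4$, and $|\nabla g\cdot v|\le5$. This proves (3).

We also have $|\nabla h\cdot v|\le(\rho_\sigma(p)+|h(p)|)\|v\|_p$ for $h\in H_\sigma$. Together with (3), this bounds the logarithmic derivative of every denominator. So for some $L=O(\log N)$, all $w\ne0$ and almost all $t$,
$$\Big|\frac d{dt}\log\|w\|_{p+tv}\Big|\le L\,\|v\|_{p+tv}.$$
Taking $w=v$ shows that $1/\|v\|_{p+tv}$ is $L$-Lipschitz in $t$. If $\|v\|_p\le1/(2L)$, the right side is therefore at most $1/(2-t)$ on $[0,1]$. Its integral is at most $\ln2$. Take for $A$ the least power of two with $A\ge2L$. □

### 6.2 Size

Let $\omega(p)$ be the largest absolute determinant of $d$ terms at $p$. Every term is a combination of a maximizing basis $(b_i)$ with coefficients in $[-1,1]$. Hence $E_p\supseteq\{v:|b_i\cdot v|\le1/d\text{ for all }i\}$, and $1/\operatorname{vol}E_p\lesssim\omega(p)$.

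For a set $I$ of at most $d-1$ members and $R\ge1$, put
$$\omega_{I,R}(p)=\sum\frac{|\det(\nabla h_1,\dots,\nabla h_d)|}{\prod_i(R+|h_i(p)|)}.$$
The sum is over $d$-tuples from $\bigcup_{\sigma\in I}H_\sigma\cup\{x_1,\dots,x_d\}$. Each of these functions vanishes somewhere in $[0,N]^d$. The change of variables $y_i=h_i(p)$ shows that $\omega_{I,R}$ has integral $O(\log^dN)$ over any set within distance $O(N)$ of the origin.

Let $Z(\sigma,R)$ be the set of points $p$ such that $\rho_\sigma(p)<2R$ and some member nearest to $p$ is a sheet $\tau$ with $\pi_\tau(p)\ge100R$. This set is empty unless $100R\le\sqrt d\,N$.

The next lemma shows that $d-1$ members always account for the density $\omega$.

**Lemma 10.** *For each $p\in\Omega$ there is a set $I$ of at most $d-1$ members such that one of the following holds:*

1. *$\omega(p)\lesssim\omega_{I,1}(p)$;*
2. *for some $\sigma\in I$ and some power of two $R\ge1$, we have $p\in Z(\sigma,R)$ and $\omega(p)\lesssim\dfrac R{D(p)}\,\omega_{I,R}(p)$.*

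**Proof:** Call a basis *large* if its absolute determinant is $\gtrsim\omega(p)$. Suppose that each vector of a large basis is auxiliary or is owned by one of $d-1$ given members. Then alternative 1 holds by multilinearity, since $1+|x_k|\lesssim N$ on $\Omega$.

We use the following exchange rule. If no vector of a basis is longer than $b$, then some coefficient of $b$ in that basis is at least $1/d$ in absolute value. Replacing that vector by $b$ divides the absolute determinant by at most $d$.

Take a maximizing basis of terms. If it contains an auxiliary term, we are done. Otherwise its vectors have length at most $1/D$, where $D=D(p)$. Let $\tau$ be a member nearest to $p$, and $g$ a unit function vanishing on $\tau$. By Lemma 8, $\tau$ owns $\nabla g/D$. The exchange rule gives a large basis
$$\nabla g/D,\ b_2,\dots,b_d,$$
where $b_i$ is a term of a member $\sigma_i$. We may assume $\tau\notin I:=\{\sigma_2,\dots,\sigma_d\}$.

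Let $\sigma\in I$ have the smallest scale, and let $R$ be the power of two with $R\le\rho_\sigma(p)<2R$. Then $D<2R$ and $|b_i|\le1/R$.

Suppose first that $\tau$ has a face of dimension at most $d-2$ within distance $102R$ of $p$. Choose a unit function $f$ that vanishes on this face, with $\nabla f\perp\nabla g$. By Lemma 8, $\tau$ owns $\nabla f/R$. Apply the exchange rule in the hyperplane $\nabla g^\perp$ to replace some $b_i$ by $\nabla f/R$. This gives alternative 1.

Otherwise $\tau$ is a sheet with $\pi_\tau(p)\ge100R$, so $p\in Z(\sigma,R)$. Let $u$ be a unit function with $u\le0$ on $\sigma$ and $u\ge0$ on $\tau$. Both members are within $2R$ of $p$, so $|u(p)|\le2R$. By Lemma 8, *both* $\sigma$ and $\tau$ own $\nabla u/R$.

Write $\nabla u=\alpha\nabla g+w$ with $w\perp\nabla g$. Then $\tau$ owns $w/R$. Expand
$$w=\beta\nabla g+\sum_i\beta_ib_i .$$
If some $|\beta_i|\ge R/(4d)$, replacing $b_i$ by $w/R$ gives alternative 1.

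If not, the vector $w-\beta\nabla g$ has length at most $1/4$. By orthogonality, $|w|\le1/4$ and $|\beta|\le1/4$. Hence $|\alpha|\ge3/4$ and $|\alpha+\beta|\ge1/2$. It follows that
$$\omega(p)\lesssim|\det(\nabla g/D,b_2,\dots,b_d)|\le\frac{2R}D\,|\det(\nabla u/R,b_2,\dots,b_d)|.$$
The last $d$ vectors are owned by members of $I$, whose scales are at least $R$. This gives alternative 2. □

Shielding makes the factor $R/D$ small on average.

**Lemma 11.** *For every member $\sigma$ and every ball $B$ of radius $R\ge1$,*
$$\int_{B\cap Z(\sigma,R)}\frac R{D(p)}\,dp\lesssim R^d\log N.$$

**Proof:** Let $p_0$ be the centre of $B$, and assume that $Z=B\cap Z(\sigma,R)$ is not empty. For $p\in Z$, let $\tau_p$ be a nearest sheet as in the definition of $Z(\sigma,R)$.

Each hyperplane $\operatorname{aff}\tau_p$ passes within $3R$ of $p_0$. Its part in the open ball of radius $99R$ about $p_0$ lies in the relative interior of $\tau_p$. By (X), two distinct such hyperplanes do not meet in that ball. The equation of one therefore keeps its sign on a disc of radius $96R$ in the other, and has absolute value at most $6R$ at the centre of this disc. So the sine of their angle is at most $1/16$.

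Call one of these hyperplanes horizontal. Over the horizontal disc of radius $4R$ about $p_0$, they are disjoint graphs, which we order as $G_1<\dots<G_m$.

Let $S$ be the part of $\sigma$ within distance $4R$ of $p_0$. It is convex and non-empty. By (X), it lies weakly on one side of each $G_j$. So for some $k$ it lies weakly between $G_k$ and $G_{k+1}$. It is then strictly above $G_{k-1}$ and strictly below $G_{k+2}$. Here and below, indices outside $[1,m]$ are ignored.

Suppose that $p\in Z$ lies above $G_{k+2}$, at distance at least $2$ from it. Orient a corresponding sheet $\tau$ upwards. Then
$$\pi_\tau(p)\ge98R,\qquad\kappa_{\sigma,\tau}(p)\ge3R,\qquad N^{g_\tau(p)}\ge N^2\ge2R.$$
This contradicts $\rho_\sigma(p)<2R$. The same holds below $G_{k-1}$.

Thus each $p\in Z$ is within distance $2$ of $G_{k-1}$ or $G_{k+2}$, or lies between them. In the latter case, the shortest segment from $p$ to $\tau_p$ meets one of $G_{k-1},\dots,G_{k+2}$. In all cases,
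$$\frac1{D(p)}\le\sum_{j=k-1}^{k+2}\frac2{\max(1,\operatorname{dist}(p,G_j))}.$$
Each summand has integral $O(R^{d-1}\log 2R)$ over $B$, and $R\lesssim N$. □

**Proof of Theorems 1 and 2:** The function $\omega_{I,R}$ varies by at most a constant factor on a ball of radius $R$. Cover $\Omega$ by such balls, with bounded overlap. Lemma 11 then gives
$$\int_{\Omega\cap Z(\sigma,R)}\frac RD\,\omega_{I,R}\lesssim\log^{d+1}N.$$
There are $O(n^{d-1})$ pairs $(I,\sigma)$ and $O(\log N)$ relevant values of $R$. By Lemma 10,
$$\int_\Omega\omega\lesssim n^{d-1}\log^{d+2}N. \tag{4}$$

Let $A$ and $M$ be the numbers given by Lemmas 9 and 6. Shrink the input by the factor $AM$; it remains in $[0,N]^d$. Form the shielded norm of the shrunken input, and apply Lemma 6 to $A\|\cdot\|_p$. By (4), the resulting complex has size
$$O(A^dn^{d-1}\log^{d+2}N)=O(n^{d-1}\log^{2d+2}N).$$

Suppose that one of its simplices contains a point $p$ of a face $\varphi$ of $\sigma$, and let $q$ be any point of that simplex. Then $\rho_\sigma(p)=1$ and $\|q-p\|_p\le1/A$. Every $h\in H_\sigma$ with $\max_\varphi h=0$ has $h(p)\le0$, so
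$$h(q)\le h(p)+(1+|h(p)|)/A\le1/A.$$
By (1), $\operatorname{dist}(q,\varphi)\le\sqrt d/A$.

Dilating by $AM$ gives a lattice complex that is $r_d$-adapted to the original input, with $r_d=\sqrt d\,M$. Lemmas 4 and 5 complete the proof. □

### 6.3 Lower Bounds

**Proof of Theorem 3:** Fix an integer $a>2r+2$, and let $k$ be a small constant times $n$. Put
$$Y=\{x\in[0,ka]^{d-1}\times\{0\}:\ x_j\in a\mathbb Z\text{ for some }j<d\}.$$
This is a union of $d-1$ families of $k+1$ parallel boxes of dimension $d-2$. An integer translation places it, and the objects below, in $[0,N]^d$ with $N=O(ka)$.

Let $U$ be $\mathbb R^d$ minus the $k^{d-1}$ lines parallel to $e_d$ through the centres of the grid cells. Then $U$ contains the $(r+1)$-neighbourhood of $Y$. It deformation retracts onto $Y$, and its homology $H_{d-2}(U)$ has rank $k^{d-1}$. So if the inclusion $Y\to U$ factors up to homotopy through a complex, that complex has at least $k^{d-1}$ simplices.

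For part 1, triangulate the boxes. The resulting $O(k)$ simplices lie in a common hyperplane, so they are non-crossing. A snap rounding provides a homotopy in $U$ from $Y$ to a subcomplex of $Q$, and the bound follows. For $d=3$, make the segments into edges of vertical triangles, pointing up for one family and down for the other. These triangles have disjoint interiors.

For part 2, raise the $j$-th family to height $j\varepsilon$ and thicken its boxes by $\varepsilon/3$, where $\varepsilon<1/d$. The boxes are now pairwise disjoint. Any outer rounding of their union lies in the $(r+1)$-neighbourhood of $Y$, which contains only finitely many lattice complexes.

Suppose that every $\varepsilon$ admitted an outer rounding of size less than $k^{d-1}$. Then a single one would serve for a sequence $\varepsilon\to0$. Being closed, it would contain $Y$, which is impossible. □

## 7 Rounding Set Operations

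Theorem 2 assumes nothing about the coordinates of $P$. It therefore applies to the exact result of any regularized set operation or invertible affine map that stays in the box, with $n$ the complexity of that result.

Union, intersection and affine maps are monotone for inclusion, and difference is monotone in each argument after reversing the second. One can thus carry an enclosure $\underline P\subseteq P\subseteq\overline P$ through a chain of operations, rounding after each step. Coordinates keep $O(\log N)$ bits. This is the polyhedral interval arithmetic anticipated in [4]. As in ordinary interval arithmetic, the enclosure may widen along the chain.

Several regions can also be rounded together. If their boundary sheets form one non-crossing family, as for the cells of a subdivision, a single adapted complex serves them all. The definitions in Lemma 5 then preserve inclusions, and interior-disjoint regions have interior-disjoint inner roundings. When boundaries cross, the complex of the next section can be used.

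## 8 Rounding General Regions

We now allow crossings and remove the dependence on $N$.

**Theorem 12.** *Every family $\Sigma$, crossing or not, has a $2^{d-2}$-adapted lattice complex of size $O(n^{3\cdot2^{d-2}-1})$. Snap, inner and outer roundings therefore exist with this error and size. In $\mathbb R^3$ the error is $2$ and the size is $O(n^5)$.*

A triangulation *$r$-respects* an affine function $h$ if no simplex has two vertices $v,w$ with $h(v)>r|\nabla h|_1$ and $h(w)<-r|\nabla h|_1$.

**Lemma 13.** *For any $m$ affine functions on $\mathbb R^k$, $k\ge2$, some lattice triangulation of $[0,N]^k$ of size $O(m^{3\cdot2^{k-2}-1})$ $2^{k-3}$-respects them all.*

**Proof:** For $k=2$, snap round the four sides of the square together with the chords $\{h=0\}$. By [10, 11], this yields a plane straight-line graph with $O(m^2)$ lattice vertices. Each chord becomes a chain that joins its rounded endpoints and stays within $L_\infty$ distance $1/2$ of it. Complete the graph to a triangulation without new vertices.

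Extend a chain along the boundary of the square to the true endpoints of its chord. The resulting path lies in the strip $|h|\le\frac12|\nabla h|_1$ and separates the two sides of this strip. An edge joining the two sides would cross the chain or pass through one of its vertices, which is impossible.

For $k>2$, write points as $(x,z)$ with $z\in\mathbb R$, and put $r=2^{k-4}\ge\frac12$. Scale each function that depends on $z$ to the form $z-g_i(x)$. Add the constants $0$ and $N$ to the list of the $g_i$. Number the list *flattest first*:
$$|\nabla g_1|_1\le|\nabla g_2|_1\le\cdots.$$
By induction, take a triangulation $T'$ of $[0,N]^{k-1}$ that $r$-respects all the differences $g_i-g_j$ and all the given functions independent of $z$.

For a vertex $v$ of $T'$, let $\gamma_i(v)$ be an integer of $[0,N]$ nearest to $g_i(v)$. These heights cut $\{v\}\times[0,N]$ into *poles*. Label each pole with the binary word whose $i$-th letter is $1$ if the pole lies above $\gamma_i(v)$ and $0$ if it lies below. Over each vertex, the words increase lexicographically from bottom to top. Sort all poles lexicographically, breaking ties arbitrarily.

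Start with the *front* $T'\times\{0\}$ and process the poles in this order. Each step raises one vertex of the front along its pole. It sweeps out one $k$-simplex over each $(k-1)$-simplex of $T'$ at that vertex.

Over each simplex of $T'$, the result depends only on the order of the poles over its own vertices. So we obtain a lattice triangulation $T$ of $[0,N]^k$. Its size is $O(m)$ times that of $T'$, as required.

It remains to show that $T$ $2r$-respects each $z-g_l$. Put $c=2r|\nabla g_l|_1$. Since $2r\ge1$, a violation gives vertices $(v,z)$ and $(w,z')$ of one simplex with
$$z>g_l(v)+c+1,\qquad z'<g_l(w)-c-1. \tag{5}$$
If $v=w$, then $\gamma_l(v)$ lies strictly between the ends of a pole, which is impossible. So $v\ne w$, and the two vertices lie on a common front. We claim that some $i$ satisfies
$$|\nabla g_i|_1\le|\nabla g_l|_1,\qquad g_i(v)\ge z-\tfrac12,\qquad g_i(w)\le z'+\tfrac12. \tag{6}$$

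If $z=0$, take the constant $0$. If $z'=N$, take the constant $N$. Otherwise, the pole just below $(v,z)$ was processed before the pole just above $(w,z')$. By (5), their $l$-th letters are $1$ and $0$ respectively. So their words first differ at some index $i<l$, where the letters are $0$ and $1$. This means $\gamma_i(v)\ge z>0$ and $\gamma_i(w)\le z'<N$, which gives (6).

By (5) and (6), the function $g_i-g_l$ is greater than $c$ at $v$ and less than $-c$ at $w$. But $c\ge r|\nabla(g_i-g_l)|_1$, and $vw$ is an edge of $T'$. This contradicts the choice of $T'$. □

**Proof of Theorem 12:** Put $r=2^{d-3}$ and let $\varepsilon>0$. Apply Lemma 13 to the $O(n)$ functions $h/|\nabla h|_1-r-\varepsilon$, for $h\in H_\sigma$ and $\sigma\in\Sigma$.

Suppose that a simplex meets a face $\varphi$ of $\sigma$, and that $h\in H_\sigma$ has $\max_\varphi h=0$. Some vertex of the simplex has $h\le0$, so all its vertices have $h\le(2r+\varepsilon)|\nabla h|_1$. By (1), this inequality extends to every unit function $u$ with $\max_\varphi u=0$. Hence the simplex lies within $L_\infty$ distance $2r+\varepsilon$ of $\varphi$.

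The box has finitely many lattice triangulations, so one of them works for a sequence $\varepsilon\to0$. It is $2r$-adapted. Lemmas 4 and 5 give the roundings. □

## 9 Conclusion

Snap rounding of non-crossing simplices and outer rounding of polyhedra, with constant error, have worst-case size $n^{d-1}$ up to a power of $\log N$. Inner rounding satisfies the same upper bound. In three dimensions, the bound $O(n^{13})$ becomes $O(n^2\log^8N)$, or $O(n^5)$ independently of the grid.

These are size bounds, and we have not analysed running times. The constant $r_d$ of Theorem 1 is large, and even the error $2$ of Theorem 12 exceeds the $3/2$ of [5]. It remains open whether a single construction can have size $O(n^{d-1})$ together with a small error.
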